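\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\begin{center}
{\Large\textbf{Explicit Cutoff in an Arbitrary Background:\\ Exact Formula and Rigidity of Homogenization}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the explicit cutoff regularization for an arbitrary Laplace-type operator on $\mathbb{R}^d$, with a non-abelian connection and a variable potential. We obtain an exact formula for the regularized Green's function and its expansion to all orders with a remainder estimate. The deformation is shown to be an entire function of the strength of the background. We then find all Hermitian operators for which spectral cutoffs of finite range can be averagings over arbitrarily small spheres: the potential must be a constant scalar, and the field strength must be covariantly constant with $F_{\mu\sigma}F_{\nu\sigma}=-b^2\delta_{\mu\nu}$. As an application, the known second-order expansions for the four-dimensional Yang--Mills theory and the two-dimensional Sigma-model are summed in closed form.
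\end{abstract}

\tableofcontents

\section{Introduction}

A direct way to remove the singularity of a propagator is to freeze it inside a ball of radius $1/\Lambda$. This cutoff has been used in two-loop calculations \cite{IK20}. Ivanov \cite{Iv22} showed that for the free Laplace operator it is also a spectral deformation $\rho(\sqrt{L}/\Lambda)$ and an averaging over a sphere, and he proposed the spectral form as a covariant regularization for other operators $L$. He computed the regularized Green's function up to the second order in a small parameter $s$ for two constant commuting backgrounds. Convergence in $s$ and the case of variable potentials were left open.

Later work treated the positivity of the deformed spectrum \cite{Iv24}, averaging on manifolds \cite{Iv24b}, and double averaging of the free fundamental solution \cite{IKo26}. A covariant quasi-local deformation of the Yang--Mills theory was studied at two loops in \cite{IK26}. Off-diagonal asymptotic series for general functions of Laplace-type operators were developed in \cite{BKW}.

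We address two questions for arbitrary smooth backgrounds. The first is what the regularized Green's function is exactly. Theorem \ref{th1} answers it and settles both problems from \cite{Iv22} mentioned above. The second is when a spectral cutoff remains an averaging over a sphere. Theorem \ref{th2}, our main result, lists all such Hermitian operators. It is a gauge-field analogue of the classification problem for harmonic manifolds, which are characterized by a mean value property \cite{Will}. To our knowledge this classification is new.

Several of the tools are classical. We define functions of $L$ through the wave equation, as in \cite{CGT,Str}. The resulting support property underlies the finite range decompositions of \cite{Bau}. Lemma \ref{l1} rests on Hadamard's parametrix \cite{Had,Hor}, and the series in it is the Borel transform of the heat kernel expansion, cf.\ \cite{Har}. For a constant magnetic field, the link between twisted spherical means and Laguerre functions is well known \cite{Tha}, so the new part of Theorem \ref{th2} is the necessity. In its proof, the use of finite dimension to produce exponential polynomials follows an idea of Nikolayevsky \cite{Nik}.

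Section \ref{s2} gives the definitions, and Section \ref{s3} explains the idea in the free case. Section \ref{s4} contains the exact formula and Section \ref{s5} the classification. The two models of \cite{Iv22} are treated in Section \ref{s6}. Section \ref{s7} collects remarks and open questions.

\section{Approach description}\label{s2}

Let
\begin{equation}
L=-D_\mu D_\mu-v,\qquad D_\mu=\partial_\mu+B_\mu,\qquad F_{\mu\nu}=[D_\mu,D_\nu],
\end{equation}
where $B_\mu$ and $v$ are smooth $N\times N$ matrix functions on $\mathbb{R}^d$. No conditions at infinity are imposed. We call $L$ \emph{Hermitian} if $B_\mu^*=-B_\mu$ and $v^*=v$. A \emph{Green's function} is any kernel $G(x,y)$, locally integrable in $x$, with $LG=\delta(x-y)$. Operators always act on the first argument. Throughout,
\[
z=x-y,\qquad r=|z|,\qquad \e=1/\Lambda,\qquad r_\Lambda=\max\{r,\e\},
\]
and $S$ is the area of the unit sphere $\mathbb{S}^{d-1}$.

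The Seeley--DeWitt coefficients are the unique smooth solutions of
\begin{equation}\label{sdw}
(n+z^\mu D_\mu)a_n=-La_{n-1},\qquad a_{-1}=0,\qquad a_0(y,y)=1 .
\end{equation}
The first one, $\Phi=a_0$, is the parallel transport along the segment from $y$ to $x$. For fixed $y$ we use the Fock--Schwinger gauge $A_\mu=\Phi^{-1}D_\mu\Phi$, $\hat F=\Phi^{-1}F\Phi$, $\hat v=\Phi^{-1}v\Phi$. In it $z^\mu A_\mu=0$, whence $(1+z^\nu\partial_\nu)A_\mu=z^\nu\hat F_{\nu\mu}$ and
\begin{equation}\label{fs}
A_\mu(y+z)=\int_0^1dp\,p\,z^\nu\hat F_{\nu\mu}(y+pz).
\end{equation}
We will also need the function
\begin{equation}\label{Y}
Y=\Phi^{-1}L\Phi=-\dv A-A_\mu A_\mu-\hat v=-\partial_r\big(r\,\Phi^{-1}a_1\big).
\end{equation}

The four requirements of \cite{Iv22} are understood as follows.

$(i)$ \textbf{Explicit cutoff.} The Green's function is changed only for $r<\e$, by a rule that involves the substitution $r\to r_\Lambda$.

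$(ii)$ \textbf{Spectral representation.} Let $\cos(t\sqrt L)u$ be the solution of $(\partial_t^2+L)U=0$ with Cauchy data $(u,0)$. This operator acts on smooth functions and on distributions, commutes with $L$, and has unit propagation speed. We call $f(\lambda)$ \emph{admissible} if $f(|k|^2)$ is the Fourier transform of a radial distribution $m$ on $\mathbb{R}^d$ with compact support. Equivalently, $f(-\Delta)$ is a quasi-local operator. Projecting $m$ to a coordinate axis gives the unique even distribution $T$ with $f(\lambda)=\langle T,\cos(t\sqrt\lambda)\rangle$, and we set
\begin{equation}
f(L)=\langle T,\cos(t\sqrt L)\rangle .
\end{equation}
For Hermitian $L$ bounded from below, this agrees with the spectral theorem. The map $f\mapsto f(L)$ is linear and sends $\lambda f(\lambda)$ to $Lf(L)$. If $m$ is supported in $\{r\leqslant R\}$, then $f(L)u(x)$ depends only on $u$ near the closed ball of radius $R$ about $x$. If $Lu=\lambda u$ there, then $f(L)u(x)=f(\lambda)u(x)$.

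$(iii)$ \textbf{Homogenization.} A \emph{homogenization of radius $\e$} is an operator
\begin{equation}\label{hom}
u(x)\mapsto\frac1S\int_{\mathbb{S}^{d-1}}d\sigma(\theta)\,\omega(x,\theta)\,u(x+\e\theta)
\end{equation}
with any continuous matrix weight $\omega\not\equiv0$. For $\omega=\Phi(x,x+\e\theta)$ we denote it by $\mathcal{M}_\e$.

$(iv)$ \textbf{Covariance.} By construction, $f(L)$ and $\mathcal{M}_\e$ transform under gauge transformations in the same way as $L$.

The regularization of \cite{Iv22} is
\begin{equation}
G^\Lambda=\rho(\sqrt L/\Lambda)\,G,\qquad \rho=j_{d/2-1},\qquad j_\nu(\tau)=\Gamma(\nu+1)(\tau/2)^{-\nu}J_\nu(\tau).
\end{equation}
The function $\rho(\e\sqrt\lambda)$ is admissible, with $m$ the normalized measure on the sphere of radius $\e$.

\section{First attempts}\label{s3}

The idea is to work with the ball instead of the sphere. For $\lambda=|k|^2$ put
\begin{equation}\label{beta}
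\beta_t(\lambda)=\int_{|z|<t}d^dz\,e^{ikz}=\frac{S\,t^d}{d}\,j_{d/2}(t\sqrt\lambda)
=c_d\,t^d\int_0^1dp\,(1-p^2)^{\frac{d-1}{2}}\cos(pt\sqrt\lambda),
\end{equation}
where $c_d$ is twice the volume of the unit ball in $\mathbb{R}^{d-1}$. Polar coordinates and the relation $j_\nu'(\tau)=-\tau j_{\nu+1}(\tau)/(2\nu+2)$ give
\begin{equation}\label{two}
\partial_t\beta_t(\lambda)=S\,t^{d-1}\rho(t\sqrt\lambda),\qquad
1-\rho(\e\sqrt\lambda)=\frac{\lambda}{S}\int_0^\e dt\,t^{1-d}\beta_t(\lambda).
\end{equation}
Let $G_0(r)$ be a radial fundamental solution of $-\Delta$, so that $G_0'=-r^{1-d}/S$. The kernel of $\beta_t(-\Delta)$ is the indicator of $\{r<t\}$. Hence the second identity gives
\begin{equation}\label{free}
\rho(\e\sqrt{-\Delta})\,G_0=G_0(r)-\frac1S\int_r^{r_\Lambda}dt\,t^{1-d}=G_0(r_\Lambda),
\end{equation}
which is the free formula of \cite{Iv22}. Identities (\ref{two}) remain valid when $\lambda$ is replaced by $L$. Thus, in the general case, we only need the kernel of $\beta_t(L)$.

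\section{Generalization}\label{s4}

By a \emph{family} $L_s$, $s\in\mathbb{C}$, we mean operators with $B=B^{(0)}+sB^{(1)}$ and $v=v^{(0)}+sv^{(1)}+s^2v^{(2)}$, where all the coefficients are smooth.

\begin{lemma}\label{l1}
There is a function $W(t,x,y)$, smooth on the closed cone $\{r\leqslant t\}$, such that
\begin{equation}\label{Wker}
\beta_t(L)u(x)=\int_{r<t}d^dy\,W(t,x,y)\,u(y).
\end{equation}
For every $K$, uniformly on compact subsets of the cone,
\begin{equation}\label{Wexp}
W(t,x,y)=\sum_{n=0}^{K}a_n(x,y)\frac{(t^2-r^2)^n}{4^n\,n!}+O\big((t^2-r^2)^{K+1}\big).
\end{equation}
For a family $L_s$, the function $W$ is entire in $s$, and $|W|\leqslant Ce^{c|s|}$ on each compact subset of the cone.
\end{lemma}

\begin{proof}
Let $C_n(t,z)$ be the radial distribution with Fourier transform $(-\partial_\lambda)^n\cos(t\sqrt\lambda)$, $\lambda=|k|^2$. It is supported in $\{r\leqslant|t|\}$. Its Cauchy data are $(\delta,0)$ for $n=0$ and zero for $n\geqslant1$. On the Fourier side one checks that $(\partial_t^2-\Delta)C_0=0$ and
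\begin{equation}\label{Cn}
(\partial_t^2-\Delta)C_n=nC_{n-1},\qquad \partial_\mu C_n=-\tfrac12z_\mu C_{n-1},\qquad n\geqslant1 .
\end{equation}
Also $(D_\mu a_0)\partial_\mu C_0=0$, by (\ref{fs}) and the rotation invariance of $C_0$. Therefore (\ref{sdw}) gives
\[
(\partial_t^2+L)(a_nC_n)=(La_n)C_n-(La_{n-1})C_{n-1},
\]
where the last term is absent for $n=0$. Summing over $n$, we find that the kernel of $\cos(t\sqrt L)$ is $\sum_{n\leqslant K}a_nC_n+Q_K$, where
\begin{equation}\label{Q}
(\partial_t^2+L)Q_K=-(La_K)C_K,\qquad Q_K|_{t=0}=\partial_tQ_K|_{t=0}=0 .
\end{equation}
The Fourier transform of $\partial_t^jC_K$ is $O(|k|^{j-K})$. So the right hand side of (\ref{Q}) has any prescribed number of continuous derivatives in $(t,x,y)$ when $K$ is large. By the energy estimates the same holds for $Q_K$. By finite propagation, $Q_K=0$ for $r>|t|$.

Now substitute this kernel into the last integral of (\ref{beta}). The distribution $C_0$ turns into the indicator of $\{r<t\}$. The second relation in (\ref{Cn}) and the compactness of supports then show that $C_n$ turns into $(t^2-r^2)_+^n/(4^nn!)$. For any $l$ and large $K$, the function $Q_K$ turns into a $C^l$ function that vanishes for $0\leqslant t\leqslant r$, and hence is $O((t-r)^l)$. Since $(t-r)^2\leqslant t^2-r^2$ on the cone, we obtain (\ref{Wker}), the smoothness of $W$, and (\ref{Wexp}).

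For a family, $\Phi^{\pm1}$ solve linear ordinary differential equations whose coefficients are linear in $s$. So they and their derivatives are entire in $s$ and are $O(e^{c|s|})$ on compact sets. The formula
\[
a_n(x,y)=-\Phi(x,y)\int_0^1dp\,p^{n-1}\big(\Phi^{-1}La_{n-1}\big)(y+pz,y)
\]
extends this to all $a_n$. In (\ref{Q}) we may cut off the coefficients of $L_s$ outside a large ball. Duhamel's iteration about the free wave equation then converges locally uniformly in $s$, so $Q_K$ is entire. Put $\varsigma=1+|s|$ and use the norm
\[
\big(\|\partial_tu\|_{H^p}^2+\|\nabla u\|_{H^p}^2+\varsigma^2\|u\|_{H^p}^2\big)^{1/2},\qquad p>d/2 .
\]
In this norm, (\ref{Q}) is a perturbation of size $O(\varsigma)$ of the unitary Klein--Gordon evolution with mass $\varsigma$. Gronwall's inequality gives $|Q_K|\leqslant Ce^{c|s|}$ for one fixed large $K$, which proves the last claim.
\end{proof}

By (\ref{Wexp}), at $t=r$ we have $W=\Phi$ and $\partial_tW=ra_1/2$. Differentiating (\ref{Wker}) and using (\ref{two}), we get
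\begin{equation}\label{rhoker}
\rho(t\sqrt L)u(x)=\mathcal{M}_tu(x)+\frac{1}{S\,t^{d-1}}\int_{r<t}d^dy\,\partial_tW(t,x,y)\,u(y).
\end{equation}
Thus a background adds a smooth density inside the ball to the averaging over the sphere.

To state the result, fix a scale $\mu>0$ and define
\begin{equation}
R_n(r,t)=\frac{1}{4^nS}\sum_{j=0}^n\frac{(-r^2)^{n-j}\,e_j(t)}{j!\,(n-j)!},\qquad
e_j(t)=\begin{cases}\dfrac{t^{2j+2-d}}{d-2-2j},&2j+2\neq d;\\[2mm] -\ln(\mu t),&2j+2=d.\end{cases}
\end{equation}

\begin{theorem}\label{th1}
For every operator $L$, every Green's function $G$, and every $\Lambda>0$,
\begin{equation}\label{main}
G^\Lambda(x,y)=G(x,y)-\frac1S\int_r^{r_\Lambda}dt\,t^{1-d}\,W(t,x,y).
\end{equation}
In particular, $G^\Lambda=G$ for $r\geqslant1/\Lambda$. Moreover, the following statements hold.

1) Let $2K+4>d$, and define $H_K$ by $G=\sum_{n\leqslant K}a_nR_n(r,r)+H_K$. Then $H_K$ is continuous in $x$, and
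\begin{equation}\label{all}
G^\Lambda=\sum_{n=0}^Ka_nR_n(r,r_\Lambda)+H_K+O\big(\Lambda^{d-2K-4}\big),\qquad\Lambda\to+\infty,
\end{equation}
uniformly on bounded sets. The remainder vanishes for $r\geqslant1/\Lambda$.

2) For a family $L_s$ and fixed $\Lambda$ we have $G_s-G_s^\Lambda=\sum_{k\geqslant0}s^k\mathcal{K}_k$. For $x,y$ in any bounded domain $\mathcal{U}$,
\begin{equation}\label{est}
|\mathcal{K}_k(x,y)|\leqslant C\,\frac{c^k}{k!}\,\big(G_0(r)-G_0(r_\Lambda)\big).
\end{equation}
The series converges for all $s\in\mathbb{C}$ in the operator norm of $L^p(\mathcal{U})$, $1\leqslant p\leqslant\infty$.

3) Suppose that $G_s$ is holomorphic in a disc $|s|<s_0$ with respect to the norms $\sup|G|/(1+|G_0(r)|)$ over bounded sets. Then the Taylor series of $G^\Lambda_s$ converges in the same disc, uniformly in $x,y$ on bounded sets.
\end{theorem}

\begin{proof}
Apply the second identity in (\ref{two}), with $\lambda$ replaced by $L$, to $G(\cdot,y)$. Since $LG=\delta$, formula (\ref{Wker}) gives (\ref{main}).

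We have $\partial_tR_n(r,t)=-t^{1-d}(t^2-r^2)^n/(4^nn!\,S)$. Substituting (\ref{Wexp}) into (\ref{main}) therefore gives (\ref{all}), with a continuous remainder bounded by $C\int_0^\e t^{2K+3-d}dt$. By (\ref{rhoker}), $LG^\Lambda=\rho(\e\sqrt L)\delta$ is smooth for $r<\e$. By ellipticity so is $G^\Lambda$, and then (\ref{all}) shows that $H_K$ is continuous at $x=y$.

Cauchy's inequality on the circle $|s|=k/c$ bounds the $k$-th Taylor coefficient of $W$ by $C(ec/k)^k\leqslant C(ec)^k/k!$. This is (\ref{est}), after renaming $c$. The function $G_0(r)-G_0(r_\Lambda)$ is integrable, so Young's inequality gives the convergence in norm.

Finally, the means of $|G_0|$ over balls and spheres of radius $\e$ are locally bounded, see (\ref{free}). Hence (\ref{rhoker}) and Lemma \ref{l1} show that $\rho(\e\sqrt{L_s})$ is an entire family of operators from the weighted norms in 3) to the uniform norms. This proves 3).
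\end{proof}

Formula (\ref{all}) is the explicit cutoff to all orders: the substitution $r\to r_\Lambda$ is made in the second argument of each $R_n$, and the regular part is kept. So $(i)$, $(ii)$, and $(iv)$ hold together in every background.

\section{Homogenization}\label{s5}

We turn to property $(iii)$. One may hope to cancel the volume term in (\ref{rhoker}) by choosing another spectral function and another weight. We show that this is possible only for very special backgrounds.

For a point $x$ and a unit vector $\theta$ define the Volterra operator
\begin{equation}
(V_{x,\theta}\varphi)(t)=\varphi(t)+\int_0^tdr\,\kappa(t,r)\varphi(r),\qquad
\kappa(t,r)=\partial_tW(t,x,x+r\theta)\,\Phi(x,x+r\theta)^{-1}.
\end{equation}
Its inverse has the same form, with a smooth kernel $\tilde\kappa$ such that $\tilde\kappa(t,t)=-\kappa(t,t)=-ta_1\Phi^{-1}/2$. Formula (\ref{rhoker}) now reads
\begin{equation}\label{vol}
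S\,t^{d-1}\rho(t\sqrt L)u(x)=\int_{\mathbb{S}^{d-1}}d\sigma(\theta)\,(V_{x,\theta}\varphi_\theta)(t),
\end{equation}
where $\varphi_\theta(r)=r^{d-1}\Phi(x,x+r\theta)u(x+r\theta)$.

\begin{lemma}\label{l2}
Let $f$ be admissible, and let $f(L)$ be a homogenization of radius $\e$. Then $f(L)$ is a constant multiple of $\mathcal{M}_\e$, and there is $\varkappa\in\mathbb{C}$ such that
\begin{equation}\label{a1}
a_1(x,y)=\varkappa\,\Phi(x,y)\quad\mbox{whenever}\quad|x-y|=\e .
\end{equation}
If $f(\lambda)=\rho(\e\sqrt\lambda)$, then $\varkappa=0$.
\end{lemma}

\begin{proof}
Split the distribution $m$ of $f$ into radial parts $m_0+m_1$, supported in $\{r\leqslant\e/2\}$ and $\{r\geqslant\e/4\}$, and write $f=f_0+f_1$ accordingly. We regard $m_1$ as a distribution of the radius, so that $f_1(L)=\langle m_1(t),S\,t^{d-1}\rho(t\sqrt L)\rangle$.

Fix $x$ and choose $u$ with $\varphi_\theta(r)=\chi(\theta)\varphi(r)$. Here $\chi$ is a smooth scalar function, and $\varphi$ is smooth, $\mathbb{C}^N$-valued, and vanishes near $[0,\e/2]$. Then $f_0(L)u(x)=0$. Since $\chi$ is arbitrary, (\ref{vol}) and (\ref{hom}) give
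\[
\langle m_1,V_{x,\theta}\varphi\rangle=\tilde\omega\,\varphi(\e),\qquad
\tilde\omega=S^{-1}\e^{1-d}\,\omega(x,\theta)\,\Phi(x,x+\e\theta)^{-1}.
\]
The operator $V_{x,\theta}$ is a bijection on our class of functions $\varphi$. Replacing $\varphi$ by $V_{x,\theta}^{-1}\varphi$, we obtain
\[
m_1(r)\cdot1=\tilde\omega\,\delta(r-\e)+\tilde\omega\,\tilde\kappa(\e,r)\,\mathbf{1}_{\{r<\e\}}\quad\mbox{on}\quad(\e/2,+\infty).
\]
The left hand side is scalar and does not depend on $x$ or $\theta$. Comparing the atoms, we see that $\tilde\omega$ is a constant scalar. It is non-zero because $\omega\not\equiv0$. Hence $\tilde\kappa(\e,r)$ is also scalar and independent of $x$ and $\theta$, and the limit $r\to\e-0$ gives (\ref{a1}). For $f=\rho(\e\sqrt\lambda)$ the distribution $m_1$ is a pure atom, so $\varkappa=0$.
\end{proof}

We call a power series in $r$ \emph{universal} if its coefficients are scalars independent of $y$ and $\theta$. The next two lemmas use the hypothesis
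\begin{equation}\label{H}
L\ \mbox{is Hermitian, and the Taylor series of}\ Y(y+r\theta,y)\ \mbox{at}\ r=0\ \mbox{is universal}.
\end{equation}
In them $r$ takes all real values. Put
\begin{equation}
E_\mu(t)=\theta^\nu\hat F_{\nu\mu}(y+t\theta),\qquad
X_\mu(r)=rA_\mu(y+r\theta)=\int_0^rdt\,t\,E_\mu(t).
\end{equation}
Both vectors are orthogonal to $\theta$, so we view them as matrix-valued 1-forms on $\mathbb{S}^{d-1}$. The form $X(r)$ is the pull-back of $A$ under $\theta\mapsto y+r\theta$. Therefore, with $\mathrm{d}$ and $\dv_\theta$ acting on the sphere,
\begin{equation}\label{pull}
\mathrm{d}X+X\wedge X=r^2\hat F(y+r\theta)\big|_{\theta^\perp},\qquad \dv_\theta X=r^2\dv A .
\end{equation}
If the base point $y$ moves along the line $y+\mathbb{R}\theta$, the function $t\mapsto\hat F(y+t\theta)$ changes only by a shift of $t$ and a conjugation by a constant unitary matrix.

\begin{lemma}\label{l3}
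Assume (\ref{H}). Then $v$ is a constant scalar, $\dv_\theta X=0$, and there is a finite set $\Omega\subset\mathbb{R}$, independent of $y$ and $\theta$, such that
\begin{equation}\label{trig}
E(t)=\sum_{\eta\in\Omega}E^{[\eta]}e^{i\eta t},
\end{equation}
where the 1-forms $E^{[\eta]}$ are smooth in $\theta$.
\end{lemma}

\begin{proof}
In (\ref{Y}), the term $\dv A$ is anti-Hermitian and $A_\mu A_\mu+\hat v$ is Hermitian. So each of them has a universal series. The integral of $\dv A$ over a sphere about $y$ vanishes, hence its series is zero. Setting $r=0$ in the Hermitian part shows that $v$ is a constant scalar. Consequently, $A_\mu A_\mu$ has a universal series.

Introduce the real inner product $(E,\tilde E)=-\operatorname{tr}E_\mu\tilde E_\mu$ and the functions
\[
\gamma_{ij}(y,\theta)=\big(\partial_t^iE(0),\partial_t^jE(0)\big).
\]
They satisfy $\gamma_{ij}=\gamma_{ji}$ and $\theta^\mu\partial_{y^\mu}\gamma_{ij}=\gamma_{i+1,j}+\gamma_{i,j+1}$. We claim that all of them are constant, and use induction on $n=i+j$. If the claim holds for $n-1$, then $\gamma_{ij}=(-1)^i\gamma_{0n}$ for $i+j=n$. This is also true for $n=0$. For odd $n$, symmetry forces $\gamma_{0n}=0$. For even $n$, the coefficient of $r^{n+4}$ in the universal series of $(X,X)$ equals
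\[
\gamma_{0n}\sum_{i+j=n}\frac{(-1)^i}{i!\,j!\,(i+2)(j+2)}=\frac{\gamma_{0n}}{n!}\int_0^1dp\int_0^1dq\,pq\,(q-p)^n .
\]
The integral is positive, so $\gamma_{0n}$ is constant. The claim follows.

The vectors $\partial_t^iE(0)$ lie in a finite-dimensional space. So, for one chosen pair $(y,\theta)$, there is a non-zero real polynomial $\Pi$ with $\Pi(\partial_t)E(0)=0$. The squared norm of this vector is a fixed linear combination of the $\gamma_{ij}$. Hence it vanishes for all pairs $(y,\theta)$. Moving $y$ along the line, we get $\Pi(\partial_t)E(t)=0$ and $(E(t),E(t))=\gamma_{00}$ for all $t\in\mathbb{R}$.

A bounded solution of this equation has the form (\ref{trig}) with $\Omega=\{\eta\in\mathbb{R}:\Pi(i\eta)=0\}$. Each $E^{[\eta]}$ is a fixed linear combination of the $\partial_t^iE(0)$, so it is smooth in $\theta$. Finally, $\dv_\theta X$ is now an entire function of $r$ with zero Taylor series, so it vanishes.
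\end{proof}

\begin{lemma}\label{l4}
Assume (\ref{H}). Then, for some $w\in\mathbb{R}$ and $b\geqslant0$,
\begin{equation}\label{rigid}
v=w\cdot1,\qquad D_\sigma F_{\mu\nu}=0,\qquad F_{\mu\sigma}F_{\nu\sigma}=-b^2\delta_{\mu\nu}\cdot1 .
\end{equation}
\end{lemma}

\begin{proof}
For $d=1$ there is nothing left to prove. For $d=2$, the equality $\dv_\theta X=0$ says that $X(r)$ is a constant multiple of the angle form. Differentiating in $r$, we see that $\hat F_{12}(y+r\theta)$ does not depend on $\theta$. Hence $D_\sigma F_{12}(y)=0$.

Let $d\geqslant3$. Define the trigonometric polynomials
\[
P(r)=\sum_{\eta\neq0}\frac{E^{[\eta]}e^{i\eta r}}{i\eta},\qquad
Z(r)=-\int_0^rdt\,P(t)=\sum_{\eta\neq0}\frac{E^{[\eta]}(e^{i\eta r}-1)}{\eta^2}.
\]
Then $E=E^{[0]}+P'$, where $E^{[0]}=0$ if $0\notin\Omega$. Integration by parts gives
\begin{equation}\label{Xdec}
X(r)=\tfrac12r^2E^{[0]}+rP(r)+Z(r).
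\end{equation}
Let $\mathcal{E}$ be the ring of polynomials in $r$ whose coefficients are matrix trigonometric polynomials in $r$. These coefficients are uniquely determined, because the functions $r^ke^{i\eta r}$ are linearly independent. The coefficient of $r^1$ in $\dv_\theta X=0$ gives $\dv_\theta P(0)=0$.

Take $e,e'\perp\theta$ and put $h(r)=\hat F(y+r\theta)(e,e')$. By (\ref{pull}) and (\ref{Xdec}), we have $r^2h\in\mathcal{E}$. The same argument with the base points $y\pm\theta$ gives $(r\mp1)^2h\in\mathcal{E}$. Since
\[
(r-1)^2-2r^2+(r+1)^2=2,
\]
it follows that $h\in\mathcal{E}$. Thus the coefficient of $r^0$ in $r^2h$ vanishes. By (\ref{pull}) and (\ref{Xdec}), this means that
\[
\mathrm{d}Z(r)+Z(r)\wedge Z(r)=0\quad\mbox{for all}\ r .
\]
Differentiating at $r=0$, where $Z=0$ and $Z'=-P$, we obtain $\mathrm{d}P(0)=0$.

So $P(0)$ is a closed and coclosed 1-form on $\mathbb{S}^{d-1}$. For $d\geqslant3$ such a form vanishes. This holds for every base point. Since $P$ is the unique mean-zero primitive of $E-E^{[0]}$, moving $y$ along the line only shifts and conjugates it. Hence $P\equiv0$, and $E'(0)=\theta^\sigma\theta^\nu D_\sigma F_{\nu\mu}(y)=0$. The tensor $D_\sigma F_{\nu\mu}$ is then totally antisymmetric, and it vanishes by the Bianchi identity.

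In all dimensions, $DF=0$ implies that the components of $F$ commute with each other, since $[D_\mu,D_\nu]$ acts on $F$ as the commutator with $F_{\mu\nu}$. The coefficient of $r^2$ in $A_\mu A_\mu$ is $\theta^\nu\theta^\sigma F_{\nu\mu}F_{\sigma\mu}/4$. It is a universal non-positive scalar, and polarization gives the last equality in (\ref{rigid}).
\end{proof}

For the converse, and for Section \ref{s6}, we compute $W$ in such backgrounds. In the next lemma $L$ need not be Hermitian, and $b^2$ and $w$ may be matrices. All the expressions are even in $b$.

\begin{lemma}\label{l5}
Let $B_\mu=x^\nu F_{\nu\mu}/2$ and $v=w$, where $F_{\mu\nu}$ and $w$ are constant commuting matrices and $F_{\mu\sigma}F_{\nu\sigma}=-b^2\delta_{\mu\nu}$. Then
\begin{equation}\label{Wconst}
W=\Phi\oint\frac{d\tau}{2\pi i\tau}\Big(\frac{b\tau}{\sinh b\tau}\Big)^{d/2}
\exp\Big(w\tau+\frac{t^2}{4\tau}-\frac{br^2}{4}\coth b\tau\Big),
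\end{equation}
where the contour is a small circle about $\tau=0$.
\end{lemma}

\begin{proof}
Here $A_\mu=z^\nu F_{\nu\mu}/2$, so for radial $g$ we have
\begin{equation}\label{rad}
L(\Phi g)=\Phi\,\big(-\Delta+b^2r^2/4-w\big)g .
\end{equation}
Consider the function
\[
\Theta(\tau,r)=\Big(\frac{b\tau}{\sinh b\tau}\Big)^{d/2}\exp\Big(w\tau-\frac{r^2}{4\tau}(b\tau\coth b\tau-1)\Big),
\]
which is holomorphic near $\tau=0$. By (\ref{rad}) and Mehler's formula, $\tau^{-d/2}e^{-r^2/4\tau}\Phi\,\Theta$ is annihilated by $\partial_\tau+L$. So the Taylor coefficients of $\Phi\Theta$ satisfy (\ref{sdw}), that is, $\Phi\Theta=\sum a_n\tau^n$. By Cauchy's inequality, every derivative of $a_K$ is $O(c^K)$ on compact sets. On the other hand, for large $K$,
\[
C_K=\frac{\pi^{(1-d)/2}\,|t|\,(t^2-r^2)_+^{K-(d+1)/2}}{4^K\,\Gamma\big(K-(d-1)/2\big)},
\]
cf.\ \cite[Section 17.4]{Hor}. Thus the right hand side of (\ref{Q}) tends to zero with all derivatives, and $Q_K\to0$ by the energy estimate. Therefore $W=\sum_na_n(t^2-r^2)^n/(4^nn!)$, which is the residue in (\ref{Wconst}).
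\end{proof}

\begin{theorem}\label{th2}
For a Hermitian operator $L$, with any $d$ and $N$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] There are $\e_j\to+0$ and admissible $f_j$ such that $f_j(L)$ is a homogenization of radius $\e_j$.
\item[(b)] For every $\e>0$ there is an admissible $f_\e$ with $f_\e(L)=\mathcal{M}_\e$.
\item[(c)] There are $\e_0>0$ and a scalar function $c$ such that $\mathcal{M}_\e u(x)=c(\e)u(x)$ whenever $\e<\e_0$ and $Lu=0$ near the closed ball of radius $\e$ about $x$.
\item[(d)] Relations (\ref{rigid}) hold for some $w\in\mathbb{R}$ and $b\geqslant0$.
\end{itemize}
In this case $f_\e(\lambda)=\psi_\lambda(\e)$, where
\begin{equation}\label{psi}
\psi_\lambda(r)=e^{-br^2/4}\,{}_1F_1\Big(\frac d4-\frac{\lambda+w}{2b};\frac d2;\frac{br^2}{2}\Big)
\end{equation}
for $b>0$, and $\psi_\lambda(r)=\rho(r\sqrt{\lambda+w})$ for $b=0$. For a Green's function $G=\Phi\,g(r)$ with scalar $g$,
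\begin{equation}\label{newton}
\mathcal{M}_{1/\Lambda}G=\Phi\;\psi_0\big(\min\{r,1/\Lambda\}\big)\,g(r_\Lambda).
\end{equation}
\end{theorem}

\begin{proof}
Clearly (b) implies (a).

\emph{(a) implies (d).} Fix one pair $(y_0,\theta_0)$. By Lemma \ref{l2}, the smooth function
\[
r\mapsto(\Phi^{-1}a_1)(y+r\theta,y)-N^{-1}\operatorname{tr}(\Phi^{-1}a_1)(y_0+r\theta_0,y_0)\cdot1
\]
vanishes at every $\e_j$, so its Taylor series at zero vanishes. By (\ref{Y}) we get (\ref{H}), and Lemma \ref{l4} applies.

\emph{(c) implies (d).} Fix $y$ and work in the Fock--Schwinger gauge. Then $\mathcal{M}_ru(y)$ is the ordinary mean $\langle u\rangle_r$ over the sphere. For small $R$, the Dirichlet problem for $L$ in the ball of radius $R$ about $y$ is solvable for all smooth boundary data. The solutions satisfy $\langle u\rangle_r=c(r)u(y)$ for $r<R$. If the data have non-zero mean, then $u(y)\neq0$. Hence $c$ extends to a smooth even function near zero with $c(0)=1$, and $\zeta=(c''+(d-1)c'/r)/c$ is smooth near zero.

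Using $Lu=0$ and integrating the term $2A_\mu\partial_\mu u$ by parts over the sphere, we find
\[
\zeta(r)\langle u\rangle_r=\langle\Delta u\rangle_r=\big\langle(\dv A-A_\mu A_\mu-\hat v)u\big\rangle_r=\langle Y^*u\rangle_r .
\]
By continuity this holds at $r=R$, where $u$ is arbitrary. So $Y^*=\zeta(R)\cdot1$ on the sphere of radius $R$, for all small $R$. This gives (\ref{H}), and Lemma \ref{l4} applies again.

\emph{(d) implies (b) and (c).} In the Fock--Schwinger gauge about the origin, $F$ is constant and its components commute. So Lemma \ref{l5} applies, with scalar $b$ and $w$. The kernels $\kappa$ and $\tilde\kappa$ are then scalar and independent of $x$ and $\theta$. Inverting the Volterra operator in (\ref{vol}), we get
\begin{equation}\label{inv}
\mathcal{M}_\e=\rho(\e\sqrt L)+\int_0^\e dt\,\tilde\kappa(\e,t)\,(t/\e)^{d-1}\rho(t\sqrt L).
\end{equation}
The right hand side is $f_\e(L)$ for an admissible $f_\e$ whose distribution $m$ is supported in $\{r\leqslant\e\}$. This proves (b), and also (c) with $c(\e)=f_\e(0)$.

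It remains to prove the formulae. The function $\psi_\lambda$ is the regular radial solution of $(-\Delta+b^2r^2/4-w)\psi=\lambda\psi$ with $\psi(0)=1$. Applying $\mathcal{M}_\e=f_\e(L)$ to $\Phi\psi_\lambda$ at $x=y$ gives $f_\e(\lambda)=\psi_\lambda(\e)$. For $r>\e$ it follows that $\mathcal{M}_\e G=\psi_0(\e)G$. By (\ref{inv}), (\ref{main}), and (\ref{Wconst}), the function $\Phi^{-1}\mathcal{M}_\e G$ is radial. For $r<\e$ we have $L\mathcal{M}_\e G=\mathcal{M}_\e\delta=0$, so there this function is a multiple of $\psi_0$. Its value at $x=y$ is $g(\e)$, which proves (\ref{newton}).
\end{proof}

Under (d), the matrices $F_{\mu\nu}$ can be diagonalized simultaneously. So $L$ is a direct sum of scalar magnetic operators, each with field equal to $ib$ times a real antisymmetric orthogonal matrix. In odd dimensions this forces $F=0$. In four dimensions, each summand has a constant self-dual or anti-self-dual field.

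For these operators $a_1=(w-b^2r^2/12)\Phi$. By the last statement of Lemma \ref{l2}, the original operator $\rho(\sqrt L/\Lambda)$, with Hermitian $L$, is therefore a homogenization of radius $1/\Lambda$ along a sequence $\Lambda\to+\infty$ only if $L$ is gauge equivalent to $-\Delta$.

In the abelian case a single radius suffices.

\begin{theorem}\label{th3}
Let $L$ be Hermitian, with $N=1$, $d\geqslant2$, and bounded $F$. If $f(L)$ is a homogenization for one admissible $f$ and one radius $\e$, then (\ref{rigid}) holds.
\end{theorem}

\begin{proof}
Put $\mathcal{J}_\nu=\partial_\mu F_{\nu\mu}$. By (\ref{fs}), (\ref{Y}), and Lemma \ref{l2}, for all $y$ and $|z|=\e$,
\begin{equation}\label{one}
\varkappa=\int_0^1dp\,(v+A_\mu A_\mu)(y+pz)+\int_0^1dp\,p(1-p)\,z^\nu\mathcal{J}_\nu(y+pz).
\end{equation}
The first integral is real and the second is imaginary, so each is constant. The second changes sign under $(y,z)\to(y+z,-z)$, so it vanishes.

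The current $\mathcal{J}$ is a tempered distribution. Its Fourier transform $\tilde{\mathcal{J}}$ satisfies $\phi(kz)\,z^\nu\tilde{\mathcal{J}}_\nu(k)=0$, where $\phi(\tau)=\int_0^1p(1-p)e^{ip\tau}dp$ and $\phi(0)\neq0$. For any $k_0$, choose $d$ linearly independent vectors $z$ of length $\e$ that are almost orthogonal to $k_0$. They show that $\tilde{\mathcal{J}}=0$ near $k_0$. Hence $\mathcal{J}=0$. By the Bianchi identity $F$ is harmonic, and by Liouville's theorem it is constant.

Now the contribution of $A_\mu A_\mu$ to (\ref{one}) is $z^\nu z^\sigma F_{\nu\mu}F_{\sigma\mu}/12$. Applying $z^\mu\partial_{y^\mu}$, we get $v(y+z)=v(y)$. Vectors of length $\e$ generate the group $\mathbb{R}^d$, so $v$ is constant. Then $z^\nu z^\sigma F_{\nu\mu}F_{\sigma\mu}$ is constant on the sphere, which completes the proof.
\end{proof}

\section{Further calculations}\label{s6}

\subsection{Pure 4-D Yang--Mills theory}

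Theorem \ref{th1} applies to the ghost and gauge-field operators in any smooth background. The background of \cite{Iv22} is $F_{\mu\nu}=s\xi_{\mu\nu}$, where the $\xi_{\mu\nu}$ are constant commuting colour matrices with $\xi_{\mu\sigma}\xi_{\nu\sigma}=\delta_{\mu\nu}\xi_{\sigma\beta}\xi_{\sigma\beta}/4$. The potential is $w_{\mu\nu}=2\alpha s\xi_{\mu\nu}$, with $\alpha=0$ for ghosts and $\alpha=1$ for gauge fields. Lemma \ref{l5} applies with $b^2=-s^2\xi_{\sigma\beta}\xi_{\sigma\beta}/4$ and $w^2=4\alpha^2b^2$.

By (\ref{rad}), a Green's function is $G=\Phi g$ with
\begin{equation}\label{g4}
4\pi^2g=r^{-2}+\sum_{k\geqslant0}r^{2k}\big(p_k\ln(\mu^2r^2)+q_k\big).
\end{equation}
Here $p_{-1}=q_0=0$, $q_{-1}=1$, $p_0=-w/4$, and for $k\geqslant1$
\begin{align*}
4k(k+1)p_k&=b^2p_{k-2}/4-wp_{k-1},\\
4k(k+1)q_k&=b^2q_{k-2}/4-wq_{k-1}-4(2k+1)p_k .
\end{align*}
The coefficients $p_k$ and $q_k$ are proportional to $s^{k+1}$. The terms up to $p_1=w^2/32$ and $q_1=b^2/32-3w^2/64$ form the expansion used in \cite{Iv22}. The recurrences bound the $k$-th coefficients by $C/k^2$ times the sum of the norms of the two preceding pairs. So the coefficients decay faster than any exponential, and (\ref{g4}) is entire in $s$.

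By Theorem \ref{th1}, the series for $G^\Lambda$ converges for all $s\in\mathbb{C}$, uniformly on bounded sets. Its sum is
\begin{equation}
\Phi^{-1}G^\Lambda=g(r)-\int_r^{r_\Lambda}\frac{dt}{2\pi^2t^3}\oint\frac{d\tau}{2\pi i\tau}\,
\frac{b^2\tau^2}{\sinh^2b\tau}\exp\Big(w\tau+\frac{t^2}{4\tau}-\frac{br^2}{4}\coth b\tau\Big).
\end{equation}
To expand it, note that modulo $O(s^4)$ the non-zero coefficients $\Phi^{-1}a_n$ with $n\geqslant1$ are
\[
w-\frac{b^2r^2}{12},\qquad \frac{w^2}{2}-\frac{b^2}{3}-\frac{wb^2r^2}{12},\qquad \frac{w^3}{6}-\frac{wb^2}{3}.
\]
With $\ell=\ln(\Lambda/\mu)$ and $\varrho=r^2\Lambda^2\leqslant1$, elementary integration gives
\begin{align*}
4\pi^2\Phi^{-1}G^\Lambda={}&\Lambda^2+\frac w4(2\ell+1-\varrho)+\frac{b^2}{96\Lambda^2}(1+\varrho+\varrho^2)\\
&-\frac{w^2}{64\Lambda^2}\big(1+(4\ell+3)\varrho-\varrho^2\big)
+\frac{wb^2}{2304\Lambda^4}\big(1+(12\ell+5)\varrho^2-4\varrho^3\big)\\
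&-\frac{w^3}{4608\Lambda^4}\big(1-6\varrho-(12\ell+11)\varrho^2+2\varrho^3\big)+O(s^4).
\end{align*}
The terms up to $s^2$ reproduce Theorem 1 of \cite{Iv22}, after one sign is corrected. In the arXiv version, the constant $-1/4$ in the function $\bar R_1$ of Lemma 5 should be $+1/4$, as continuity at $r=1/\Lambda$ also shows.

In this background the operator satisfies (\ref{rigid}) on each joint eigenspace of $b^2$ and $w$. On each of them, all four properties are recovered by replacing $\rho$ with the function (\ref{psi}) divided by $\psi_0(1/\Lambda)$, for large $\Lambda$.

\subsection{2-D Sigma-model}

The operator of this model is
\[
-(\partial_\mu+sB_\mu)\partial_\mu=-(\partial_\mu+sB_\mu/2)^2+s\,\partial_\mu B_\mu/2+s^2B_\mu B_\mu/4 .
\]
It is a family in the sense of Section \ref{s4}, so Theorem \ref{th1} covers variable and non-commuting $B_\mu$.

For the constant commuting fields of \cite{Iv22} we have $\Phi=\exp(-sz^\mu B_\mu/2)$, $F=0$, and $w=-s^2B_\mu B_\mu/4$. After a gauge transformation, Lemma \ref{l5} gives $W=\Phi\,I_0\big(\sqrt{w(t^2-r^2)}\big)$. The expansion of the Green's function used in \cite{Iv22} consists of the first two terms of the logarithmic solution of Bessel's equation
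\[
g=-\frac1{4\pi}\sum_{k\geqslant0}\frac{(-wr^2/4)^k}{(k!)^2}\Big(\ln(\mu^2r^2)-2\sum_{j=1}^k\frac1j\Big),
\]
which is entire in $s$. So the series for $G^\Lambda$ again converges for all $s$, and
\begin{equation}
\Phi^{-1}G^\Lambda=g(r)-\frac1{2\pi}\int_r^{r_\Lambda}\frac{dt}{t}\,I_0\Big(\sqrt{w(t^2-r^2)}\Big).
\end{equation}
For $r\leqslant1/\Lambda$ this equals
\[
\frac{\ell}{2\pi}-\frac{w}{16\pi}\big(\Lambda^{-2}+(2\ell+1)r^2\big)+O(s^4),
\]
in agreement with Theorem 2 of \cite{Iv22}.

\section{Conclusion}\label{s7}

The explicit cutoff, the spectral representation, and covariance are compatible in every background, and the regularized Green's function is given by (\ref{main}). For Hermitian operators and admissible spectral functions, homogenization at arbitrarily small radii can be added exactly for the backgrounds (\ref{rigid}).

The exact formula extends to other quasi-local cutoffs. Let $f(\lambda)=\int\rho(t\sqrt\lambda)\,d\varpi(t)$, where $\varpi$ is a probability measure on $(0,1/\Lambda]$. This class contains the spectral functions of the multiple averagings in \cite{Iv24,IKo26}. Integrating (\ref{main}) against $\varpi$, we obtain
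\[
f(L)G=G-\frac1S\int_r^{r_\Lambda}dt\,\varpi\big([t,1/\Lambda]\big)\,t^{1-d}\,W(t,x,y).
\]

The assumption on $G_s$ in part 3) of Theorem \ref{th1} cannot simply be dropped. Indeed, $G^\Lambda_s=G_s$ outside the ball, and a Green's function fixed by conditions at infinity need not be analytic in $s$. Part 2) shows that the regularization itself adds no non-analyticity.

Two questions remain open. We do not know whether Theorem \ref{th3} holds for non-abelian fields. We have also not classified the operators for which a homogenization is a general Borel function of $L$, rather than an admissible one.

\begin{thebibliography}{99}

\bibitem{IK20}
A. V. Ivanov, N. V. Kharuk, \textit{Two-loop cutoff renormalization of 4-D Yang--Mills effective action}, J. Phys. G \textbf{48}, 015002 (2020)

\bibitem{Iv22}
A. V. Ivanov, \textit{Explicit cutoff regularization in coordinate representation}, arXiv:2209.01783 (2022)

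\bibitem{Iv24}
A. V. Ivanov, \textit{On a criterion for a cutoff regularization in the coordinate representation}, arXiv:2403.09218 (2024)

\bibitem{Iv24b}
A. V. Ivanov, \textit{Effective actions, cutoff regularization, quasi-locality, and gluing of partition functions}, arXiv:2411.13857 (2024)

\bibitem{IKo26}
A. V. Ivanov, I. V. Korenev, \textit{Quasi-local probability averaging in the context of cutoff regularization}, arXiv:2603.28235 (2026)

\bibitem{IK26}
A. V. Ivanov, N. V. Kharuk, \textit{Renormalization aspects of the Yang--Mills theory with a cutoff}, arXiv:2606.03494 (2026)

\bibitem{BKW}
A. O. Barvinsky, A. E. Kalugin, W. Wachowski, \textit{Functorial properties of Schwinger--DeWitt expansion and Mellin--Barnes representation}, arXiv:2512.03944 (2025)

\bibitem{Will}
T. J. Willmore, \textit{Mean value theorems in harmonic Riemannian spaces}, J. London Math. Soc. \textbf{25}, 54--57 (1950)

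\bibitem{CGT}
J. Cheeger, M. Gromov, M. Taylor, \textit{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differ. Geom. \textbf{17}, 15--53 (1982)

\bibitem{Str}
R. S. Strichartz, \textit{Mean value properties of the Laplacian via spectral theory}, Trans. Amer. Math. Soc. \textbf{284}, 219--228 (1984)

\bibitem{Bau}
R. Bauerschmidt, \textit{A simple method for finite range decomposition of quadratic forms and Gaussian fields}, arXiv:1206.2212 (2012)

\bibitem{Had}
J. Hadamard, \textit{Lectures on Cauchy's Problem in Linear Partial Differential Equations}, Yale University Press (1923)

\bibitem{Hor}
L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators III}, Springer (1985)

\bibitem{Har}
T. Harg\'e, \textit{Borel summation of the small time expansion of the heat kernel with a vector potential}, arXiv:1302.0604 (2013)

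\bibitem{Tha}
S. Thangavelu, \textit{Harmonic Analysis on the Heisenberg Group}, Birkh\"auser (1998)

\bibitem{Nik}
Y. Nikolayevsky, \textit{Two theorems on harmonic manifolds}, Comment. Math. Helv. \textbf{80}, 29--50 (2005)

\end{thebibliography}
\end{document}
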